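\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\X{\mathbb X}
\def\g{\mathfrak g}
\def\p{\partial}
\def\U{\mathbf U}
\def\P{\mathbf P}
\def\bS{\mathbf S}
\def\bw{\mathbf w}
\def\ba{\mathbf a}
\def\be{\mathbf e}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cY{\mathcal Y}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\dd{\mathsf d}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}

\title[Yang--Mills fields from one scalar measurement]
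{Inverse problem for the Yang--Mills equations with one source and one scalar measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one current, supported arbitrarily close to the bottom vertex of a causal diamond in $\R^{1+3}$, that identifies every Yang--Mills connection in the diamond up to gauge. The only measurement is the energy density at one point of space, during an arbitrarily short time before the top vertex. The result holds for all compact semisimple Lie groups, without any smallness assumption, and the recovery is H\"older stable with every exponent below one. The exponent cannot be one, the current cannot be omitted, and semisimplicity is necessary. The proof reads a broken light ray transform from the interference of two waves, each created by two successive resonant interactions.
\end{abstract}
\maketitle

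\section{Introduction}

This paper asks how much must be measured in order to recover a Yang--Mills field in a causal diamond of Minkowski space. Chen, Lassas, Oksanen and Paternain \cite{CLOP} proved that it is enough to know the response, in a cylinder around the world line of an observer, to all sources supported in that cylinder. We show that one source and one real-valued function of time suffice, and that they determine the field with almost Lipschitz stability.

Throughout, $G$ is a non-trivial compact connected matrix Lie group, and its Lie algebra $\g$ carries an $\Ad$-invariant inner product $\pair{\cdot,\cdot}$. The inner product is extended bilinearly to the complexification $\g_\C$.

\subsection{Yang--Mills equations}

We write $x=(t,x')\in\R^{1+3}$, use the signature $(-+++)$, and set
\[
r=|x'|,\qquad u=1+t-r,\qquad v=1-t-r.
\]
The causal diamond is $\D=\{u\ge0,\ v\ge0\}$. Its bottom vertex is $p=(-1,0)$ and its lower boundary is $\p^-\D=\D\cap\{u=0\}$. For a fixed $0<\epsilon_0<1$, we let $\mho$ be the part of the interior of $\D$ where $r<\epsilon_0$.

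A connection $A=A_\alpha dx^\alpha$ has covariant derivatives $D_\alpha=\p_\alpha+\ad A_\alpha$ and curvature $F_A=dA+A\wedge A$. A \emph{background connection} is a smooth solution on $\D$ of the Yang--Mills equations
\[
d_A^*F_A:=-D^\alpha F_{\alpha\beta}\,dx^\beta=0.
\]
As in \cite{CLOP}, $A\sim B$ means that $B=\U\cdot A:=\U^{-1}d\U+\U^{-1}A\U$ for some $\U\in C^\infty(\D;G)$ with $\U(p)=\id$.

The indices $i,j$ run over $1,2,3$ and are summed when repeated. A connection is in \emph{temporal gauge} if $A_0=0$. We say that it is in \emph{normal gauge} if also $x^iA_i(0,x')=0$. Parallel transport along the paths $p\to(0,0)\to(0,x')\to(t,x')$ shows that each equivalence class contains exactly one connection in normal gauge. This connection satisfies
\begin{equation}\label{normal}
A_i(t,x')=\int_0^1\sigma x^jF_{ji}(0,\sigma x')\,d\sigma+\int_0^tF_{0i}(\sigma,x')\,d\sigma .
\end{equation}

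By a \emph{current} we mean a triple $J=(J_1,J_2,J_3)\in C^5(\R^{1+3};\g^3)$ supported in $\D$. Let $A$ be a background connection in temporal gauge. We will see in Section \ref{sec_source} that, whatever the sizes of $A$ and $J$, there is a unique $V=V(A,J)$ on $\D$ satisfying
\[
(d_V^*F_V)_i=J_i,\qquad V_0=0,\qquad (V,F_V)=(A,F_A)\ \text{on }\p^-\D.
\]
The remaining component $J_0=(d_V^*F_V)_0$ is the charge deposited by the current. It is fixed by the conservation law $\p_tJ_0=D_iJ_i$, so it stays in any cylinder $\{r<\epsilon\}$ containing $\supp J$. Our measurement is the energy density on the world line of the origin,
\[
\cE_{A,J}(t)=\frac12\sum_{\alpha<\beta}\pair{(F_V)_{\alpha\beta},(F_V)_{\alpha\beta}}(t,0),\qquad -1<t<1 .
\]
This function is real-valued and does not change under gauge transformations of $V$.

\subsection{Main results}

\begin{theorem}\label{th_main}
Suppose that $\g$ is semisimple. Let $k\ge8$ and let $\mathcal U$ be a neighbourhood of $p$. There are a current $J\in C^k$, supported in $\mathcal U\cap\D$, and a number $N_0$ with the following properties.
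\begin{itemize}
\item[(i)] If $A$ and $B$ are background connections in temporal gauge and $\cE_{A,J}=\cE_{B,J}$ near $t=1$, then $A\sim B$ in $\D$.
\item[(ii)] For every integer $N>N_0$, every $M>0$ and every $0<\eta<1$ there is $C>0$ such that
\[
\|A-B\|_{C^0(\D)}\le C\,\|\cE_{A,J}-\cE_{B,J}\|_{L^1(1-\eta,1)}^{1-N_0/N}
\]
for all background connections $A$, $B$ in normal gauge whose $C^N(\D)$ norms are at most $M$.
\end{itemize}
\end{theorem}

The current depends only on $\g$, $k$ and $\mathcal U$. In particular, the same current serves all backgrounds and all H\"older exponents.

In general $\g=\mathfrak z\oplus[\g,\g]$, where $\mathfrak z$ is the centre, and we split $A=A_Z+A_{ss}$ accordingly. The Maxwell field $dA_Z$ does not interact with any wave, and it has to be observed passively.

\begin{theorem}\label{th_general}
Let $G$ be arbitrary, and let $J$ be the current of Theorem \ref{th_main} for $[\g,\g]$, with $J=0$ if $\g$ is abelian. Let $A$, $B$ be background connections in normal gauge and write $\Phi=dA_Z-dB_Z$. If $\cE_{A,J}=\cE_{B,J}$ near $t=1$ and $\Phi=0$ in $\mho$, then $A=B$. Moreover, if $N\ge1$ and $\|\Phi\|_{H^N(\D)}\le1$, then
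\begin{equation}\label{log}
\|\Phi\|_{L^2(\D)}\le C_N\big(\log(2+\|\Phi\|_{H^1(\mho)}^{-1})\big)^{-N}.
\end{equation}
If $\mathfrak z\neq0$, the power $N$ cannot be increased.
\end{theorem}

Theorem \ref{th_general} implies the main theorem of \cite{CLOP}, see Remark \ref{rem_CLOP}. Our last result shows in which respects Theorem \ref{th_main} is optimal.

\begin{theorem}\label{th_sharp}
Let $J$ be a current.
\begin{itemize}
\item[(i)] If $J=0$ or $\mathfrak z\ne0$, there is a non-flat background connection $A$ in normal gauge with $\cE_{A,J}=\cE_{0,J}$ on $(-1,1)$.
\item[(ii)] Let $J\in C^k$, $k\ge8$ and $N\ge7$. Suppose that for some $C,\alpha>0$,
\[
\|A\|_{C^0(\D)}\le C\,\|F_{V(A,J)}-F_{V(0,J)}\|_{L^\infty(\mho)}^\alpha
\]
for all background connections $A$ in normal gauge with $\|A\|_{C^N(\D)}\le1$. Then $\alpha\le N/(N+k-7)$.
\end{itemize}
\end{theorem}

Thus the loss in the H\"older exponent must be of order at least $1/N$, and no H\"older estimate of this type holds for a $C^\infty$ current. This remains so even if the full curvature is observed in all of $\mho$.

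\subsection{Outline of the proof of Theorem \ref{th_main}}

Since $A$ solves a hyperbolic equation, it suffices to recover it in a layer at a small distance $h$ from $\p^-\D$. Let $y$ be a point of this layer. Three almost parallel beams, emitted near $p$, cross at $y$ and create a wave that travels radially outwards. Close to the sphere $\{t=0,\ r=1\}$ this wave meets two further beams, which send it back to the observer. It arrives at time $1-5h$. When two such waves arrive together, their interference term in the energy density compares two parallel transports ending at $y$. The transports from $y$ to the observer cancel in this comparison.

The current is a lacunary sum over scales $h$. At each scale, polynomially many of these ten-beam experiments run simultaneously, and they are told apart by their time frequencies. The coarser scales are absorbed in the background, and the finer ones are negligible.

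Two more ingredients are needed. First, all error terms are holomorphic in the connection. Their differences for $A$ and $B$ are therefore proportional to $A-B$, and this yields exponents close to one. Second, a current that is fixed in advance is not small relative to the background, so we need global existence in the presence of an external current.

\subsection{Discussion and comparison with previous literature}

The use of nonlinear wave interactions in inverse problems goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. The uniqueness theorem of \cite{CLOP} has been extended to the Yang--Mills--Higgs system \cite{CLOP3} and to the Standard Model \cite{CLOP4}. Connections in cubic wave equations were recovered in \cite{CLOP1}, and on Lorentzian manifolds in \cite{OZ}. These works use infinitely many sources and observe the full field in an open set. We are not aware of an earlier stability estimate, or of a result with finitely many sources, for the problem posed in \cite{CLOP}.

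Several features of Theorem \ref{th_main} have been studied separately for other problems. St-Amant \cite{SA} proved a stability estimate for the broken non-abelian light ray transform. For scalar semilinear wave equations with infinitely many sources, H\"older stability is proved in \cite{LLPT,CLZ}, observation along one world line is treated in \cite{Tzou,NOT}, and disjoint sources and receivers in \cite{FLO}. For linear wave equations, countably many experiments were superposed in one source by Helin, Lassas and Oksanen \cite{HLO} and by Feizmohammadi and Kian \cite{FK}. We use that idea, but here the experiments interact, and polynomial bounds are needed to separate them.

We take from \cite{CLOP1,CLOP} the choice of three almost parallel waves and the construction of a gauge from two parallel transports. The double commutators come from \cite{CLOP}, and the quantitative use of the gauge is close to \cite{SA}. Wave packets replace conormal waves as in \cite{FO}. The global existence proof adapts the argument of Eardley and Moncrief \cite{EM}, in the gauge covariant form due to Klainerman and Rodnianski \cite{KR}.

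The number $N_0$ given by the proof is very large. Also, we do not decide whether the passive observation $A|_\mho$ determines a non-abelian background connection. Theorem \ref{th_sharp} only shows that it cannot do so with H\"older stability.

\subsection{Outline of the paper}

Section \ref{sec_source} sets up the equations with a source. Section \ref{sec_pt} reduces Theorem \ref{th_main} to Proposition \ref{prop_key}, an estimate for a broken light ray transform. Section \ref{sec_go} computes the interaction of three waves, Section \ref{sec_J} constructs the current, and Section \ref{sec_proof} proves Proposition \ref{prop_key}. Theorems \ref{th_sharp} and \ref{th_general} are proved in Sections \ref{sec_sharp} and \ref{sec_general}. The appendix treats the direct problem.

\section{Yang--Mills equations with a source}\label{sec_source}

For $V$ in temporal gauge, the spatial components of $d_V^*F_V$ are
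\[
\cY(V)_i=\p_t^2V_i-D_jF_{ji}.
\]
Writing $E_i=F_{0i}$, we have
\[
\p_tV_i-E_i=0,\qquad \p_tE_i-D_jF_{ji}=\cY(V)_i,\qquad \p_tF_{ij}-D_iE_j+D_jE_i=0 .
\]
In terms of $\cF(V)=(V,E,(F_{ij})_{i<j})$ these identities read
\begin{equation}\label{system}
\cP\cF(V)-\cB(\cF(V),\cF(V))=(0,\cY(V),0).
\end{equation}
Here $\cP$ is a symmetric hyperbolic operator with constant coefficients, and $\cB$ is a symmetric bilinear map containing no derivatives. Conversely, if $V,E,F_{ij}$ are treated as independent unknowns, the first and third equations give $\p_t(F_{ij}-(F_V)_{ij})=0$. The two formulations are thus equivalent when $F_{ij}=(F_V)_{ij}$ initially.

If $\cP\bw+\mathcal K\bw=\mathbf f$ with a bounded matrix function $\mathcal K$, then
\begin{equation}\label{energy}
\p_t|\bw|^2+\dv\Theta\le C(|\bw|^2+|\mathbf f|^2),\qquad|\Theta|\le|\bw|^2 .
\end{equation}
The Poynting vector $\Theta$ involves only the last two components of $\bw$. By Gr\"onwall's inequality, \eqref{energy} gives finite speed of propagation and $L^2$ estimates, both in slabs and in regions bounded from above by a backward light cone.

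We work in the slab $\X=(-2,1)\times\R^3$. For $l\ge3$ the space $H^l(\X)$ is an algebra and embeds in $C^{l-3}$. We extend the components $A_i$ from $\D$ by a fixed linear operator that is bounded in every $C^l$ norm \cite[Chapter VI]{Stein}, and whose values are supported in a fixed compact subset of $\{t>-2\}$. Consider the problem
\begin{equation}\label{direct}
\cY(A+W)=\cY(A)+J\ \text{ in }\X,\qquad W=0\ \text{ for }t<-1 .
\end{equation}
It makes sense also when $A$ and $J$ are $\g_\C$-valued, and when $A$ does not solve any equation. With $\ba=\cF(A)$ and $\bw=\cF(A+W)-\ba$, it becomes
\begin{equation}\label{direct1}
\cP\bw-2\cB(\ba,\bw)-\cB(\bw,\bw)=(0,J,0).
\end{equation}
In the next statement $A$ is smooth, and $J\in H^5(\X)$ is supported in $\D$. The proof is in Appendix \ref{app}.

\begin{proposition}\label{prop_direct}
For each $M>0$ there is $c>0$ with the following property. Let $\mathcal O$ be the set of complex pairs $(A,J)$ within distance $c$, in $C^7\times H^5$, of a real pair of norm at most $M$. For $(A,J)\in\mathcal O$, problem \eqref{direct} has a unique solution with $\bw\in H^5(\X)$. It is supported in the causal future of $\supp J$, and $(A,J)\mapsto\bw$ is bounded and holomorphic on $\mathcal O$. For $l\ge5$,
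\[
\|\bw\|_{H^l}\le C(1+\|J\|_{H^l}),
\]
where $C$ depends only on $M$, $l$ and a bound for $\|A\|_{C^{l+1}}$.
\end{proposition}

For a background connection we set $V(A,J)=(A+W)|_\D$. Applying \eqref{energy} in $\D$ to the difference of two solutions gives the uniqueness claimed in the introduction. In particular, $V(A,J)$ does not depend on the extension. For complex pairs we define $\cE_{A,J}$ by the same formula as before, with $V=A+W$. It is a bounded holomorphic function on $\mathcal O$ with values in $C([-1,1])$.

\section{Parallel transport}\label{sec_pt}

Until the end of Section \ref{sec_proof}, $\g$ is semisimple. We denote by $\P^A_{y\gets x}$ the parallel transport along the line segment $\gamma$ from $x$ to $y$ in the adjoint representation. It is obtained by solving $\dot\P+\ad(A(\dot\gamma))\P=0$. It preserves the bracket and $\pair{\cdot,\cdot}$, also for complex $A$.

For a unit vector $\theta\in\R^3$ we write $\xi_\theta=(1,\theta)$, and for $y=(t,y')$ we write $\hat y=y'/|y'|$. Given a small $h>0$, define a layer and a time slice by
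\[
\Lambda_h=\{9h\le u\le11h,\ v\ge9h,\ r\ge6h\},\qquad\Sigma_h=\{t=-1+14h\}.
\]
Let $x(y,\theta)$ be the point where the line $y+\R\xi_\theta$ meets $\Sigma_h$, that is,
\[
x(y,\theta)=y-(r(y)+u(y)-14h)\,\xi_\theta .
\]
If $y\in\Lambda_h$ and $|\theta-\hat y|\le h$, then $x=x(y,\theta)$ precedes $y$ by a time at least $h$, and
\begin{equation}\label{xpos}
3h\le x'\cdot\hat y\le|x'|\le6h .
\end{equation}
For these $(y,\theta)$ we define the broken light ray transform
\[
\bS^A(y,\theta)=\P^A_{x(y,\hat y)\gets y}\,\P^A_{y\gets x(y,\theta)} .
\]
In contrast with \cite{CLOP1,CLOP}, both ends of the broken ray lie in the past of $y$.

The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\g$, on the parameters of Theorem \ref{th_main} and on the fixed parameters of the construction. They do not depend on the scale $h$, or on the connections within the stated bounds.

\begin{proposition}\label{prop_key}
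Given $k$ and $\mathcal U$, there are a current $J\in C^k$ supported in $\mathcal U\cap\D$, integers $m,L_1,L_2\ge7$, and a sequence $h_{\nu+1}=h_\nu^{L_1}$ tending to zero, such that the following holds. Given $M$ and $\eta$, there is $\nu_0$ such that for $h=h_\nu$, $\nu\ge\nu_0$, and for all background connections $A$, $B$ in temporal gauge with $C^m$ norms at most $M$,
\[
|\bS^A(y,\theta)-\bS^B(y,\theta)|\lesssim h^{19}\dd+h^{-L_2}\delta,\qquad y\in\Lambda_h,\ |\theta-\hat y|\le h .
\]
Here $\dd=\|A-B\|_{C^m(\D)}$ and $\delta=\|\cE_{A,J}-\cE_{B,J}\|_{L^1(1-\eta,1)}$.
\end{proposition}

In the rest of this section we deduce Theorem \ref{th_main} from Proposition \ref{prop_key}.

\subsection{An approximate gauge in the layer}

Define the $\Ad(G)$-valued functions
\[
R_\theta(y)=\P^B_{y\gets x(y,\theta)}\P^A_{x(y,\theta)\gets y},\qquad R(y)=R_{\hat y}(y),
\]
and the matrix-valued 1-form $Z=dR+(\ad B)R-R\ad A$. Write
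\[
\Delta=h\dd+h^{-L_2-14}\delta .
\]

\begin{lemma}\label{lem_gauge}
We have $|Z|+|\nabla Z|\lesssim\Delta$ on $\{u=10h,\ v\ge10h,\ r\ge7h\}$.
\end{lemma}

\begin{proof}
Differentiating the transport equation with respect to the end points shows that
\begin{equation}\label{Rsmooth}
\|\P^B_{y\gets x}\P^A_{x\gets y}-\id\|_{C^3(\D\times\D)}\lesssim\dd .
\end{equation}
Let $y_0$ be a point of the set in the statement. Take four directions $\theta$, namely $\hat y_0$ and three equally spaced ones at distance $h/2$ from it. The four vectors $\xi_\theta$ form a basis of $\R^{1+3}$, in which unit vectors have coordinates $O(h^{-2})$.

The ball of radius $h^6$ about $y_0$ lies in $\Lambda_h$, and $|\theta-\hat y|\le h$ there. Put $f=R-R_\theta$. Since parallel transports are orthogonal, on this ball
\[
|f|=|\bS^A-\bS^B|\lesssim h^{19}\dd+h^{-L_2}\delta .
\]
Also $|\nabla^3f|\lesssim h^{-3}\dd$ by \eqref{Rsmooth}. Interpolation on the ball gives
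\[
\|f\|_{C^2}\lesssim h^{-12}(h^{19}\dd+h^{-L_2}\delta)+h^3\dd\lesssim h^2\Delta .
\]
The point $x(y,\theta)$ is fixed when $y$ moves in the direction $\xi_\theta$. Hence the form $dR_\theta+(\ad B)R_\theta-R_\theta\ad A$ vanishes on $\xi_\theta$, and
\[
Z(\xi_\theta)=\big(df+(\ad B)f-f\ad A\big)(\xi_\theta).
\]
The right-hand side is $O(h^2\Delta)$ in $C^1$ for each of the four directions, and the claim follows.
\end{proof}

\subsection{Propagation into the diamond}

Let $\D_h=\{u\ge10h,\ v\ge10h\}$. We define a time-independent gauge on $\D_h$ by
\[
R_0(x')=R(r-1+10h,x')\ \text{ for }r\ge4h,\qquad R_0(x')=\id\ \text{ for }r\le4h .
\]
The two definitions agree at $r=4h$, where the cone $u=10h$ meets $\Sigma_h$. The map $y\mapsto x(y,\hat y)$ has bounded derivative on the part $r\ge4h$ of this cone, so $|\nabla R_0|\lesssim\dd$ by \eqref{Rsmooth}. As $\ad$ is injective, we may define $A'$ by
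\[
\ad A'=R_0(\ad A)R_0^{-1}-dR_0\,R_0^{-1}.
\]
Away from $r=4h$, this is a Yang--Mills connection in temporal gauge with curvature $R_0F_A$. Put $\bw=\cF(B)-\cF(A')$.

Consider the lower boundary of $\D_h$. Where $r\ge7h$, we have
\begin{align*}
\ad(B_i-A'_i)R_0&=Z_i+\hat y_iZ_0,\\
\ad(F_B-F_{A'})R_0&=dZ+\ad B\wedge Z+Z\wedge\ad A,
\end{align*}
and so $|\bw|\lesssim\Delta$ by Lemma \ref{lem_gauge}. Where $r\le7h$, we have $|\bw|\lesssim\dd$, and this part has measure $O(h^3)$. The $L^2$ norm of $\bw$ on the lower boundary is therefore $O(\Delta)$.

By \eqref{system}, $\cP\bw=\cB(\cF(B)+\cF(A'),\bw)$ away from $r=4h$, and the coefficients are bounded. The curvature components of $\bw$, and with them the Poynting vector, are continuous across $r=4h$. Thus \eqref{energy} gives
\begin{equation}\label{prop_in}
\sup_{t_0}\|\cF(B)-\cF(A')\|_{L^2(\D_h\cap\{t=t_0\})}\lesssim\Delta .
\end{equation}

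\subsection{Proof of Theorem \ref{th_main}}

For (i), we have $\delta=0$ for some $\eta$, so $\Delta\to0$ as $\nu\to\infty$. The gauges $R_0$ are uniformly Lipschitz. A subsequence converges locally uniformly in the unit ball to an $\Ad(G)$-valued function $R_\infty$ with $R_\infty(0)=\id$. By \eqref{prop_in},
\[
dR_\infty=R_\infty\ad A-(\ad B)R_\infty
\]
in the interior of $\D$. This equation shows that $R_\infty$ is smooth up to the boundary. Since $\Ad:G\to\Ad(G)$ is a covering, $R_\infty^{-1}$ lifts to a map $\U$ with $\U(p)=\id$, and $B=\U\cdot A$.

For (ii), the normal gauge condition gives $|\p_rR_0|\lesssim|B-A'|$ at $t=0$. We integrate from $r=4h$ and use the Cauchy--Schwarz inequality and \eqref{prop_in}, obtaining $\|R_0-\id\|_{L^2}\lesssim h^{-1/2}\Delta$. Now $F_A-F_B=(\id-R_0)F_A+(F_{A'}-F_B)$ in $\D_h$, and $\D\setminus\D_h$ has measure $O(h)$. Hence
\[
Y:=\|F_A-F_B\|_{L^2(\D)}\lesssim h^{1/2}\dd+h^{-L_2-15}\delta .
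\]
Let $N>m+4$ and $\sigma=(m+3)/(N-1)$. By \eqref{normal}, the Sobolev embedding and interpolation,
\[
\dd\lesssim\|F_A-F_B\|_{H^{m+3}(\D)}\lesssim Y^{1-\sigma}.
\]
It follows that for all $\nu\ge\nu_0$,
\[
Y\le C\big(h_\nu^{1/2}Y^{1-\sigma}+h_\nu^{-L_2-15}\delta\big).
\]
We may assume $Y>0$. Take the least $\nu\ge\nu_0$ with $Ch_\nu^{1/2}\le Y^\sigma/2$. Then $h_\nu\gtrsim Y^{2L_1\sigma}$. This follows from minimality if $\nu>\nu_0$, and from the boundedness of $Y$ if $\nu=\nu_0$. With $L_3=2L_1(L_2+15)$ we get $Y^{1+L_3\sigma}\lesssim\delta$, and therefore
\[
\dd\lesssim\delta^{(1-\sigma)/(1+L_3\sigma)} .
\]
The exponent is at least $1-N_0/N$ for $N_0=2(m+3)(L_3+1)$. As $\delta$ is bounded, (ii) follows. \qed

\section{Linearization and geometric optics}\label{sec_go}

We use the parameters
\[
\tau=h^{20},\qquad s=\tau^2,\qquad\rho=\tau^5,\qquad\lambda=h^{-L}.
\]
They will be the resolution of the experiments, the angle between interacting beams, the width of the beams and the frequency scale. In an exponent, $O(1)$ stands for a positive absolute constant. Only finitely many such constants occur, and none depends on $L$. The integer $L$ is chosen large compared with all of them.

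Let $V$ be a smooth complex connection on $\X$ in temporal gauge, and suppose that
\begin{equation}\label{Vbound}
\|\cF(V)\|_{C^2}\lesssim1,\qquad\|\cF(V)\|_{C^n}\lesssim h^{-1},
\end{equation}
where $n$ is a large integer fixed in Section \ref{sec_sum}. From now on $D$, $F$ and $\P$ refer to $V$.

\subsection{Multiple linearization}

We have
\[
\cY(V+W)=\cY(V)+\mathcal LW+\mathcal Q(W,W)+\mathcal T(W,W,W),
\]
where
\begin{align*}
(\mathcal LW)_i&=\p_t^2W_i-D_j(D_jW_i-D_iW_j)-[W_j,F_{ji}],\\
\mathcal Q(W,W')_i&=-D_j[W_j,W'_i]-[W_j,D_jW'_i-D_iW'_j],\\
\mathcal T(W,W',W'')_i&=-[W_j,[W'_j,W''_i]].
\end{align*}
Let $S$ be a finite list of sources $f_a$, with repetitions allowed. Solve
\[
\cY(V+W)=\cY(V)+\sum_{a\in S}z_af_a,\qquad W=0\ \text{ for }t<-1,
\]
and differentiate once in each $z_a$ at the origin. We denote the resulting derivatives of $W$, of $F_{V+W}$ and of the energy density by $W_S$, $F_S$ and $\cE_S$. Then $\mathcal LW_a=f_a$, and for $|S|\ge2$,
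\begin{equation}\label{hier}
\mathcal LW_S=-N_S,\qquad N_S=\sum\mathcal Q(W_{S_1},W_{S_2})+\sum\mathcal T(W_{S_1},W_{S_2},W_{S_3}).
\end{equation}
The sums run over the ordered partitions of $S$ into two and three non-empty blocks. Similarly,
\begin{equation}\label{ES}
F_S=d_VW_S+\sum W_{S_1}\wedge W_{S_2},\qquad\cE_S=\frac12\sum_{S'\subset S}\pair{F_{S'},F_{S\setminus S'}} .
\end{equation}
Here $F_\emptyset=F_V$, and the last pairing includes the sum over $\alpha<\beta$.

A \emph{phase} is a real linear function $\phi=K\cdot x'-\Omega t$, and $\Omega$ is its \emph{frequency}. We set $\|W\|_{\phi,l}=\|e^{-\imath\lambda\phi}W\|_{H^l(\X)}$.

\begin{lemma}\label{lem_conj}
Let $\mathcal LW=f$ with $W=0$ for $t<-1$. Then $\|W\|_{\phi,l}\lesssim h^{-l}\|f\|_{\phi,l}$ for $l\le n$, uniformly in $\lambda$ and $\phi$.
\end{lemma}

\begin{proof}
Linearizing \eqref{system}, we see that $\bw=(W,\p_tW,D_iW_j-D_jW_i)$ solves
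\[
\cP\bw-2\cB(\cF(V),\bw)=(0,f,0).
\]
The case $l=0$ follows from \eqref{energy}. The four operators $\p_\alpha-\imath\lambda\p_\alpha\phi$ commute with $\cP$ and preserve the vanishing for $t<-1$. Applying up to $l$ of them, and using \eqref{energy} and \eqref{Vbound}, we get $\|\bw\|_{\phi,l}\lesssim\|f\|_{\phi,l}+h^{-1}\|\bw\|_{\phi,l-1}$. The claim follows by induction.
\end{proof}

\subsection{Formal waves}

A \emph{formal wave} of order $o$ is a formal series $\lambda^oe^{\imath\lambda\phi}\sum_{l\ge0}\lambda^{-l}U_l$ with smooth $\g_\C^3$-valued coefficients vanishing for $t<-1$. We call $U_0$, which may vanish, its \emph{leading amplitude}. We have
\[
e^{-\imath\lambda\phi}\mathcal L\,e^{\imath\lambda\phi}=\lambda^2\sigma_\phi+\lambda T_\phi+\mathcal L,
\]
where
\begin{align*}
\sigma_\phi&=(|K|^2-\Omega^2)\id-KK^T,\\
(T_\phi U)_i&=-2\imath(\Omega\p_t+K\cdot D)U_i+\imath D_i(K\cdot U)+\imath K_iD_jU_j .
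\end{align*}
Let $f$ be a formal wave of order $o$ with coefficients $f^{(l)}$. We solve $\mathcal LW=f$ formally in two cases.

\emph{Non-characteristic phase:} $\Omega\ne0$ and $|K|\ne|\Omega|$. Then
\begin{equation}\label{inverse}
\sigma_\phi^{-1}=(|K|^2-\Omega^2)^{-1}(\id-\Omega^{-2}KK^T).
\end{equation}
There is a formal solution of order $o-2$ with leading amplitude $\sigma_\phi^{-1}f^{(0)}$. Its coefficients are found recursively without integration, so it is supported where $f$ is.

\emph{Lightlike phase:} $\phi=\omega(\theta\cdot x'-t)$ with $|\theta|=1$ and $\omega\ne0$. Then $\sigma_\phi=-\omega^2\theta\theta^T$. A formal solution of order $o-1$ must satisfy
\[
\sigma_\phi U_0=0,\qquad\sigma_\phi U_{l+1}+T_\phi U_l+\mathcal LU_{l-1}=f^{(l)},\qquad U_{-1}=0 .
\]
The component of the second equation along $\theta$ determines $\theta\cdot U_{l+1}$. Its projection $\pi$ on $\theta^\perp$ is a transport equation for $\pi U_l$, which we solve with zero initial data. In particular $U_0\perp\theta$ and
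\begin{equation}\label{transport}
-2\imath\omega(\p_t+\theta\cdot D)U_0=\pi f^{(0)} .
\end{equation}
The solution is supported in the future flowout of $\supp f$ in the direction $\xi_\theta$.

\subsection{Interaction of three waves}

The computation is short when all directions lie in one plane and all waves are polarized along its normal.

\begin{lemma}\label{lem_three}
Let $\Pi\subset\R^3$ be an oriented plane through the origin with unit normal $\be$, and let $\theta_1\in\Pi$ be a unit vector. Let $\theta_2$, $\theta_3$, $\theta_0$ be its rotations in $\Pi$ by the angles $20s$, $-s$, $\vartheta$, where $\tau\le|\vartheta|\le\pi$. For small $h$ the following holds.
\begin{itemize}
\item[(i)] We have $\xi_{\theta_0}=\sum_{a=1}^3\kappa_a\xi_{\theta_a}$, where
\[
(\kappa_1,\kappa_2,\kappa_3)=H\big((-21,1,20)+O(\tau)\big),\qquad H=\frac{\sin^2(\vartheta/2)}{105s^2}\gtrsim\tau^{-2}.
\]
\item[(ii)] Let $\omega_0\ne0$ and $\omega_a=\omega_0\kappa_a$. Let $W_a$, $a=1,2,3$, be formal waves with phases $\omega_a(\theta_a\cdot x'-t)$, orders $o_a$ and leading amplitudes $\psi_a\be$. Then the sum of any two of the phases is non-characteristic. The formal solution $W_{123}$ of \eqref{hier} has phase $\omega_0(\theta_0\cdot x'-t)$, order $o_1+o_2+o_3-1$ and leading amplitude $\psi_0\be$, where
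\begin{multline*}
2\imath\omega_0(\p_t+\theta_0\cdot D)\psi_0\\
=\gamma_{12}[[\psi_1,\psi_2],\psi_3]+\gamma_{13}[[\psi_1,\psi_3],\psi_2]+\gamma_{23}[[\psi_2,\psi_3],\psi_1]
\end{multline*}
and $(\gamma_{12},\gamma_{13},\gamma_{23})=(\frac{11}{10},41,-\frac{19}{21})+O(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
The components of $\xi_\theta$ are trigonometric polynomials of degree at most one in the angle of $\theta$. Interpolation at the nodes $(\vartheta_1,\vartheta_2,\vartheta_3)=(0,20s,-s)$ gives
\[
\kappa_a=\prod_{b\ne a}\frac{\sin((\vartheta-\vartheta_b)/2)}{\sin((\vartheta_a-\vartheta_b)/2)} .
\]
Since $s/|\vartheta|\le\tau$, this proves (i).

Let $\{a,b,c\}=\{1,2,3\}$, and write $K_a=\omega_a\theta_a$, $K=K_a+K_b$ and $\Omega=\omega_a+\omega_b$. By (i), $\Omega\ne0$ and
\[
|K|^2-\Omega^2=-\omega_a\omega_b|\theta_a-\theta_b|^2\ne0 .
\]
All the wave vectors are orthogonal to $\be$, so the leading amplitude of $N_{ab}$ is $\imath(K_b-K_a)[\psi_a,\psi_b]$. Moreover $K\cdot(K_b-K_a)=\Omega(\omega_b-\omega_a)$. By \eqref{inverse}, the formal wave $W_{ab}$ has order $o_a+o_b-1$ and leading amplitude
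\[
\imath[\psi_a,\psi_b]\,\mathbf v_{ab},\qquad\mathbf v_{ab}=\frac{2(\theta_b-\theta_a)}{\Omega|\theta_a-\theta_b|^2}\in\Pi .
\]
We turn to $N_{123}$, which has order $o_1+o_2+o_3$. At this order, the cubic terms $-[\psi_a,[\psi_b,\psi_c]]\be$ cancel in pairs and $\mathcal Q(W_c,W_{ab})$ vanishes. The term $\mathcal Q(W_{ab},W_c)$ contributes $\gamma_{ab}[[\psi_a,\psi_b],\psi_c]\be$, with
\[
\gamma_{ab}=(K+2K_c)\cdot\mathbf v_{ab}
=\frac1{\Omega}\Big(\omega_b-\omega_a+2\omega_c\frac{|\theta_c-\theta_a|^2-|\theta_c-\theta_b|^2}{|\theta_a-\theta_b|^2}\Big).
\]
Inserting (i), we obtain, up to $O(\tau)$,
\[
\gamma_{12}=\frac{22-44}{-20},\qquad\gamma_{13}=\frac{41-82}{-1},\qquad\gamma_{23}=\frac{19-38}{21}.
\]
Now (ii) follows from \eqref{transport}.
\end{proof}

\section{Construction of the current}\label{sec_J}

Fix an orthonormal basis of $\g$. Fix also $\chi\in C_0^\infty(\R^4;[0,1])$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Nothing in this section depends on the connection.

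\subsection{Five beams}

Let
\begin{equation}\label{admissible}
y\in\Lambda_h,\qquad\tau\le|\theta-\hat y|\le h .
\end{equation}
Let $\mu\in[1,2]$, and let $X_1$, $X_2=X_3$ and $X_4=X_5$ be basis vectors of $\g$. We associate five sources to these data.

Let $\Pi$ be the plane spanned by $\theta$ and $\hat y$, and let $\be$ be a unit normal to it. Set $\theta_1=\theta$, $\theta_6=\hat y$ and $\theta_0=-\hat y$. Rotating in $\Pi$ by $20s$ and $-s$, we obtain $\theta_2,\theta_3$ from $\theta_1$, and $\theta_4,\theta_5$ from $\theta_6$. Write $\xi_a=\xi_{\theta_a}$. Two applications of Lemma \ref{lem_three}(i) give numbers $\omega_a$ with
\begin{equation}\label{resonance}
\omega_0=\mu,\qquad\omega_0\xi_0=\omega_6\xi_6+\omega_4\xi_4+\omega_5\xi_5,\qquad\omega_6\xi_6=\omega_1\xi_1+\omega_2\xi_2+\omega_3\xi_3 .
\end{equation}
They satisfy $1\le|\omega_a|\le h^{-O(1)}$. We set $\phi_a=\omega_a(\theta_a\cdot x'-t)$.

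Let $w=y+\ell\xi_6$ be the point with $v(w)=5h$, so that $\ell\ge2h$. The ray from $w$ in the direction $\xi_0$ meets the axis $r=0$ at
\[
z=(1-5h,0).
\]
Let $x_a\in\Sigma_h$ lie on the line $y+\R\xi_a$ for $a=1,2,3$, and on the line $w+\R\xi_a$ for $a=4,5$. The first three points are within $O(s)$ of $x(y,\theta)$, and the last two are within $O(s)$ of $x(y,\hat y)$. The sources
\[
f_a(x)=-2\imath\lambda\omega_a\rho^{-1}\chi\Big(\frac{x-x_a}\rho\Big)e^{\imath\lambda\phi_a}X_a\be,\qquad a=1,\dots,5,
\]
form a \emph{quintuple} $\Gamma$. By \eqref{xpos}, they are supported in $\{u\ge h,\ t\le-1+15h\}$, and also in
\begin{equation}\label{halfplane}
\{|x'\cdot\be|\le\rho,\ x'\cdot\hat y\ge h\}.
\end{equation}

\begin{lemma}\label{lem_quint}
For small $h$ the following holds.
\begin{itemize}
\item[(i)] The closed $\rho$-neighbourhoods of the lines $y+\R\xi_a$ and $w+\R\xi_b$ do not meet in $\X$ when $a\in\{1,2,3\}$ and $b\in\{4,5\}$.
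\item[(ii)] If $n_1,\dots,n_5$ are integers, not all zero, with $|n_a|\le11$ and $|n_a-n_b|\le10$, then $|\sum n_a\omega_a|\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $y+\sigma\xi_a$, with $\sigma=O(1)$, is within $2\rho$ of the second line. That line lies on the light cone of $w$, so the Minkowski square of $y+\sigma\xi_a-w$ is $O(\rho)$. This square equals $\sigma\ell|\theta_a-\hat y|^2$, whence $|\sigma|\lesssim\tau^3/h$. Thus $y$ is within $O(\tau^3/h)$ of the second line. But its distance to that line is $\gtrsim\ell s\ge h\tau^2$, a contradiction.

(ii) By \eqref{resonance}, $\sum n_a\omega_a=n_1\mu+\sum_{a=2}^5(n_a-n_1)\omega_a$. By Lemma \ref{lem_three}(i), there are $H,H'\gtrsim\tau^{-2}$ with
\[
(\omega_4,\omega_5)=\mu H'\big((1,20)+O(\tau)\big),\qquad(\omega_2,\omega_3)=-21\mu HH'\big((1,20)+O(\tau)\big).
\]
The integer $(n_2-n_1)+20(n_3-n_1)$ vanishes only if $n_1=n_2=n_3$. Unless this is the case, the terms $a=2,3$ dominate the sum. If it is the case, then in the same way the terms $a=4,5$ dominate, unless all the $n_a$ are equal. In the last case the sum is $n_1\mu$.
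\end{proof}

\subsection{Experiments}

Given $(y,\theta)$ as in \eqref{admissible}, choose a unit vector $\theta'\in\Pi$ with $|\theta'-\hat y|=\tau$. Let $(\tilde y,\tilde\theta)$ and $\tilde\be$ be the images of $(y,\theta')$ and $\be$ under the spatial rotation by the angle $\tau$ in the plane spanned by $\hat y$ and $\be$. Thus $(\tilde y,\tilde\theta)$ satisfies \eqref{admissible}, and
\begin{equation}\label{tilt}
\tilde\be=\cos\tau\,\be-\sin\tau\,\hat y .
\end{equation}
An \emph{experiment} is the union $\Gamma\cup\tilde\Gamma$ of a quintuple for $(y,\theta)$ and a quintuple for $(\tilde y,\tilde\theta)$ with normal $\tilde\be$. A tilde marks the objects attached to the second quintuple. The point $z$ is the same for both.

Choose a $\tau$-dense subset $\mathcal N$ of the set \eqref{admissible} with $h^{-O(1)}$ points. We set up one experiment for each point of $\mathcal N$ and each choice of the six basis vectors $X_1,X_2,X_4,\tilde X_1,\tilde X_2,\tilde X_4$. Let $\mathcal W_h$ be the family of all their sources together with the complex conjugates. A conjugate source has the opposite phase. For a list $S$ from $\mathcal W_h$, let $\phi_S$ be the sum of the phases and $\Omega_S$ its frequency. Each quintuple has its own parameter $\mu$, which we now choose.

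\begin{lemma}\label{lem_gap}
The parameters $\mu$ can be chosen so that
\[
|\Omega_S-\mu-\tilde\mu|\gtrsim h^{O(1)}
\]
for every experiment $\Gamma\cup\tilde\Gamma$ and every list $S$ from $\mathcal W_h$, with $0\le|S|\le10$, that is not a permutation of $\Gamma\cup\tilde\Gamma$.
\end{lemma}

\begin{proof}
For each source $f_a$ of each quintuple, count its occurrences in $S$ minus those of its conjugate. Subtract one if $f_a$ belongs to $\Gamma\cup\tilde\Gamma$. Since $|S|\le10$, the resulting integers all vanish only when $S$ is a permutation of $\Gamma\cup\tilde\Gamma$, and they satisfy the bounds in Lemma \ref{lem_quint}(ii). Hence $\Omega_S-\mu-\tilde\mu$ is a linear function of the parameters, with at least one coefficient of modulus at least one.

Choose the parameters independently and uniformly in $[1,2]$. This function then has modulus below $\varepsilon$ with probability at most $2\varepsilon$. The number of functions to be considered is $\lesssim h^{-O(1)}$, and the claim follows.
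\end{proof}

\subsection{Summation over scales}\label{sec_sum}

Let $f^h$ be the sum of the members of $\mathcal W_h$. It is real and smooth, and $\|f^h\|_{C^l}\lesssim(h^{-O(1)}\lambda)^{l+1}$. As $L$ is large,
\begin{equation}\label{fsize}
\|f^h\|_{H^5}\lesssim\lambda^7,\qquad\|f^h\|_{C^l}\lesssim\lambda^{2l+2}.
\end{equation}
We fix, in this order,
\[
k'=2k+100,\qquad n=\max(21k',n_0),\qquad m=n+4,\qquad L_1=L(2n+8),
\]
where $n_0$ is the absolute constant in Lemma \ref{lem_formal} below. Take $h_1$ so small that the above constructions apply and $\D\cap\{t\le-1+15h_1\}\subset\mathcal U$. With $h_{\nu+1}=h_\nu^{L_1}$ and $\lambda_\nu=h_\nu^{-L}$, we define
\begin{equation}\label{defJ}
J=\sum_{\nu\ge1}\lambda_\nu^{-k'}f^{h_\nu}.
\end{equation}
The series converges absolutely in $C^k$ by \eqref{fsize}, and $\supp J\subset\mathcal U\cap\D$.

\section{Proof of Proposition \ref{prop_key}}\label{sec_proof}

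Fix $M$ and $\eta$. We let $A$ range over the smooth complex connections in temporal gauge that are within distance $c_0$, in $C^m(\D)$, of a real one with norm at most $M$. Here $c_0>0$ is so small that Proposition \ref{prop_direct} applies to $A$ and to all currents in a fixed complex $H^5$ neighbourhood of $J$ and of its partial sums.

Let $h=h_\nu$ with $\nu$ large, and let $J^{<\nu}$ be the sum of the terms in \eqref{defJ} with index below $\nu$. Let $V=A+W$, where $W$ solves \eqref{direct} with the current $J^{<\nu}$. By \eqref{fsize},
\[
\|J^{<\nu}\|_{H^{n+3}}\lesssim\lambda_{\nu-1}^{2n+8}=h^{-1},
\]
so $V$ satisfies \eqref{Vbound}. The function $u$ is non-decreasing along future pointing causal curves, and $J^{<\nu}$ is supported in $\{u\ge h_{\nu-1}\}$. Thus $V=A$ in $\{u\le11h\}$, and
\begin{equation}\label{SVA}
\bS^V(y,\theta)=\bS^A(y,\theta).
\end{equation}

\subsection{The waves produced by one experiment}

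Fix an experiment $\Gamma\cup\tilde\Gamma$. Writing $x_*=x(y,\hat y)$, we define
\[
\Xi=\P_{z\gets w}\,\ad(\P_{w\gets x_*}X_4)^2\,\P_{w\gets y}\P_{y\gets x_1}\,\ad(X_2)^2X_1\in\g_\C,
\]
and we define $\tilde\Xi$ in the same way from $\tilde\Gamma$.

\begin{lemma}\label{lem_formal}
There is an absolute constant $n_0$ such that the following holds when $n\ge n_0$. The equations for $W_S$, $\emptyset\ne S\subset\Gamma\cup\tilde\Gamma$, have formal solutions of order at most zero. The coefficients of the powers $\lambda^l$, $l\ge-30$, are $O(h^{-O(1)})$ in $C^{22}$. These solutions vanish near the axis, except for $W_\Gamma$, $W_{\tilde\Gamma}$ and $W_{\Gamma\cup\tilde\Gamma}$, whose orders are $-2$, $-2$ and $-5$.

Within distance $\rho$ of $z$, the leading amplitude of $W_\Gamma$ is $\psi_0\be$, where
\begin{equation}\label{psi0}
\psi_0=-\frac{\gamma^2\beta_0}{4\omega_0\omega_6}\,(\Xi+O(\tau)),\qquad\gamma=\frac{421}{10}.
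\end{equation}
The function $\beta_0\ge0$ does not depend on $V$, and $\beta_0\gtrsim\rho^2$ within distance $\rho/16$ of $z$. The same holds for $\tilde\Gamma$.
\end{lemma}

\begin{proof}
We begin with the subsets of $\Gamma=\{1,\dots,5\}$. Each $W_a$ has order zero and is supported in the $\rho$-neighbourhood of its line. By Lemma \ref{lem_three}, the phases of $W_{12}$, $W_{13}$, $W_{23}$ and $W_{45}$ are non-characteristic. Each of these waves is therefore supported where both its factors are.

Call a set \emph{mixed} if it meets $\{4,5\}$ and contains one or two elements of $\{1,2,3\}$. Suppose that $S$ meets $\{4,5\}$, and take a partition of $S$ in which some block meets $\{1,2,3\}$ in one or two elements. Then either a block is mixed, or there are a block properly contained in $\{1,2,3\}$ and a block contained in $\{4,5\}$. In the second case the two corresponding waves have disjoint supports by Lemma \ref{lem_quint}(i). By induction on $|S|$, we may take $W_S=0$ for all mixed $S$, and no such partition contributes to \eqref{hier}.

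Consequently the remaining equations are those for the interaction of the three waves $W_6:=W_{123}$, $W_4$ and $W_5$. We apply Lemma \ref{lem_three} to $(W_1,W_2,W_3)$, and then to $(W_6,W_4,W_5)$. This shows that $W_6$ has order $-1$, and that $W_\Gamma$ has order $-2$ and phase $\phi_0$.

The directions $\theta_1,\dots,\theta_6$ lie in $\Pi$ and have positive inner product with $\hat y$. Hence $W_S$ is supported in the set \eqref{halfplane} for every proper subset $S$ of $\Gamma$, and $W_\Gamma$ is supported in $\{|x'\cdot\be|\le\rho\}$. By \eqref{tilt}, the set \eqref{halfplane} does not meet $\{|x'\cdot\tilde\be|\le\rho\}$. The same is true with the roles of $\Gamma$ and $\tilde\Gamma$ exchanged. By induction we may thus take $W_S=0$ for every proper subset of $\Gamma\cup\tilde\Gamma$ that meets both quintuples. For the full set, only the partition into $\Gamma$ and $\tilde\Gamma$ contributes. The phase $\phi_0+\tilde\phi_0$ has frequency at least $2$ and satisfies $\Omega^2-|K|^2\gtrsim\tau^2$. It is non-characteristic, and $W_{\Gamma\cup\tilde\Gamma}$ has order $-5$.

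The coefficients in the statement are obtained by an absolutely bounded number of differentiations, multiplications and integrations of transport equations. The wave vectors, the inverse frequencies and the matrices \eqref{inverse} that occur are all $O(h^{-O(1)})$. The fundamental solutions of the transport equations are bounded because $V$ is bounded. The derivatives of $V$ enter polynomially, and only up to an absolute order $n_0$. This gives the claimed bounds.

It remains to prove \eqref{psi0}. For $a=1,\dots,5$ set
\[
\beta_a(x)=\frac1\rho\int_0^\infty\chi\Big(\frac{x-\sigma\xi_a-x_a}\rho\Big)d\sigma,
\]
and let
\[
\beta_6(x)=\int_0^\infty(\beta_1\beta_2\beta_3)(x-\sigma\xi_6)\,d\sigma,\qquad
\beta_0(x)=\int_0^\infty(\beta_6\beta_4\beta_5)(x-\sigma\xi_0)\,d\sigma .
\]
These functions are non-negative. By \eqref{Vbound}, parallel transport is uniformly Lipschitz in the end points. Thus \eqref{transport} gives $\psi_a(x)=\beta_a(x)(\P_{x\gets x_a}X_a+O(\rho))$ for $a=1,\dots,5$.

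The product $\beta_1\beta_2\beta_3$ is supported within $O(\rho/s)$ of $y$. Since $X_2=X_3$, the right-hand side of the transport equation in Lemma \ref{lem_three} equals
\[
\gamma\beta_1\beta_2\beta_3\big(\P_{y\gets x_1}\ad(X_2)^2X_1+O(\tau)\big).
\]
Integration gives
\[
\psi_6(x)=\frac{\gamma\beta_6(x)}{2\imath\omega_6}\big(\P_{x\gets y}\P_{y\gets x_1}\ad(X_2)^2X_1+O(\tau)\big).
\]
Likewise $\beta_4\beta_5$ is supported within $O(\rho/s)$ of $w$, and $X_4=X_5$. Repeating the argument gives \eqref{psi0}.

Finally, $\beta_1\beta_2\beta_3\gtrsim1$ within $\rho/4$ of $y$, and $\beta_4\beta_5\gtrsim1$ within $\rho/4$ of $w$. Therefore $\beta_6\gtrsim\rho$ within $\rho/8$ of $w$, and $\beta_0\gtrsim\rho^2$ within $\rho/16$ of $z$.
\end{proof}

We now return to the exact solutions $W_S$. Let $W_S^\flat$ be the sum of the terms of the formal solution with powers $\lambda^l$, $l\ge-30$. These sums satisfy the equations for $W_S$ up to errors that are $O(h^{-O(1)}\lambda^{-29})$ in $\|\cdot\|_{\phi_S,20}$. The norms $\|\cdot\|_{\phi,l}$, $l\ge3$, are submultiplicative up to a constant, the phases being added. The derivative in $\mathcal Q$ costs one order of regularity and a factor $h^{-O(1)}\lambda$. Lemma \ref{lem_conj} and induction on $|S|$ therefore give
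\[
\|W_S-W^\flat_S\|_{\phi_S,21-|S|}\lesssim h^{-O(1)}\lambda^{|S|-30}.
\]
Hence each $F_S$ can be computed from the formal solutions, with a uniform error $O(h^{-O(1)}\lambda^{-19})$.

On the axis, the leading term of $F_\Gamma$ is $\imath\lambda^{-1}e^{\imath\lambda\phi_0}\psi_0\,d\phi_0\wedge(\be\cdot dx')$, and similarly for $F_{\tilde\Gamma}$. The term $F_{\Gamma\cup\tilde\Gamma}$ has order $-4$, and the other formal curvatures with $S\ne\emptyset$ vanish there. The Euclidean inner product of $d\phi_0\wedge(\be\cdot dx')$ with its counterpart for $\tilde\Gamma$ is $\mu\tilde\mu(2+O(\tau))$. Using \eqref{ES} and \eqref{psi0}, we conclude that on the axis, within distance $\rho$ of $z$,
\[
\cE_{\Gamma\cup\tilde\Gamma}=-\frac{\gamma^4\beta_0\tilde\beta_0}{8\omega_6\tilde\omega_6\lambda^2}\,e^{-\imath\lambda(\mu+\tilde\mu)t}\big(\langle\Xi,\tilde\Xi\rangle+O(\tau)\big)+O(h^{-O(1)}\lambda^{-3}).
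\]
We pair this with the test function
\[
g(t)=\chi\Big(\frac{(t,0)-z}\rho\Big)e^{\imath\lambda(\mu+\tilde\mu)t},
\]
which is supported in $(1-\eta,1)$ for large $\nu$. As $L$ is large, we obtain
\begin{equation}\label{mainterm}
\int g\,\cE_{\Gamma\cup\tilde\Gamma}\,dt=\lambda^{-2}c_*\big(\langle\Xi,\tilde\Xi\rangle+O(\tau)\big),\qquad|c_*|\gtrsim h^{O(1)} .
\end{equation}
The constant $c_*$ depends on the experiment but not on $A$.

\subsection{Separating the experiments}

Write $\varepsilon=\lambda^{-k'}$. By Proposition \ref{prop_direct} and \eqref{fsize}, the function $\zeta\mapsto\cE_{A,J^{<\nu}+\zeta f^h}$ is holomorphic and bounded on a disc of radius $\gtrsim\lambda^{-7}$. At $\zeta=\varepsilon$, its Taylor polynomial of degree ten has error $O((\varepsilon\lambda^7)^{11})$. The terms of \eqref{defJ} with index above $\nu$ have total $H^5$ norm $O(\lambda^{-L_1(k'-7)})$, and by Cauchy's estimates they change the energy density by the same order. Since $k'\ge100$ and $L_1\ge12$, we get
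\begin{equation}\label{taylor}
\cE_{A,J}=\sum_{|S|\le10}\frac{\varepsilon^{|S|}}{|S|!}\,\cE_S+O(\varepsilon^{10}\lambda^{-4})
\end{equation}
uniformly on the axis. The sum runs over the ordered lists from $\mathcal W_h$, and it has $\lesssim h^{-O(1)}$ terms.

For a general list $S$ we use no information about resonances or supports. Lemma \ref{lem_conj}, equation \eqref{hier} and induction give
\[
\|W_S\|_{\phi_S,n+1-|S|}\lesssim h^{-O(1)n}\lambda^{2|S|-1}.
\]
By \eqref{ES}, \eqref{Vbound} and the Sobolev embedding,
\[
\|e^{-\imath\lambda\phi_S}\cE_S\|_{C^{n-13}}\lesssim h^{-O(1)n}\lambda^{20},\qquad0\le|S|\le10 .
\]
Suppose that $S$ is not a permutation of $\Gamma\cup\tilde\Gamma$. Using Lemma \ref{lem_gap}, we integrate by parts $n-13$ times in $t$ and find that
\[
\Big|\int g\,\cE_S\,dt\Big|\lesssim h^{-O(1)n}\lambda^{33-n}.
\]
As $L$ is large and $n\ge21k'$, the sum of all these integrals is $O(\lambda^{33-n/2})=O(\varepsilon^{10}\lambda^{-4})$. The $10!$ permutations of $\Gamma\cup\tilde\Gamma$ contribute equally to \eqref{taylor}. Thus \eqref{mainterm} yields
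\begin{equation}\label{reading}
\frac{\lambda^2}{\varepsilon^{10}c_*}\int g\,\cE_{A,J}\,dt=\langle\Xi,\tilde\Xi\rangle+O(\tau).
\end{equation}

\subsection{Recovery of the broken light ray transform}

Let $\mathcal C=\sum_X\ad(X)^2$, the sum being over the orthonormal basis. This Casimir operator commutes with parallel transport. It is negative definite on $\g$, because $\g$ has trivial centre.

Fix $(y,\theta)\in\mathcal N$, $X_1$ and $\tilde X_1$, and add up \eqref{reading} over the experiments with all choices of $X_2,X_4,\tilde X_2,\tilde X_4$. Up to $O(\tau)$, the right-hand sides add up to
\[
\big\langle\P_{z\gets w}\P_{w\gets y}\P_{y\gets x_1}\mathcal C^2X_1,\ \P_{z\gets\tilde w}\P_{\tilde w\gets\tilde y}\P_{\tilde y\gets\tilde x_1}\mathcal C^2\tilde X_1\big\rangle .
\]
The points $\tilde w,\tilde y,\tilde x_1$ are within $O(\tau)$ of $w,y,x_*$. Hence the transports from $y$ to $z$ cancel up to $O(\tau)$, and by \eqref{SVA} the above expression equals
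\[
\big\langle\bS^A(y,\theta)\,\mathcal C^2X_1,\ \mathcal C^2\tilde X_1\big\rangle+O(\tau).
\]
The vectors $\mathcal C^2X$ form a basis. Setting $L_2=L(10k'+3)$, we have therefore found, for each $(y,\theta)\in\mathcal N$, a linear map $\mathcal R:L^1(1-\eta,1)\to\operatorname{End}(\g_\C)$ that is independent of $A$ and satisfies
\begin{equation}\label{remainder}
\|\mathcal R\|\lesssim h^{-L_2},\qquad|\mathcal G(A)|\lesssim\tau,\qquad\text{where }\ \mathcal G(A)=\mathcal R(\cE_{A,J})-\bS^A(y,\theta).
\end{equation}

Let now $A$ and $B$ be as in Proposition \ref{prop_key}. We claim that
\[
|\mathcal G(A)-\mathcal G(B)|\lesssim\tau\dd .
\]
This is clear from \eqref{remainder} if $\dd\ge c_0/2$. If $0<\dd<c_0/2$, then $\zeta\mapsto\mathcal G(A+\zeta(B-A))$ is holomorphic and $O(\tau)$ on the disc $|\zeta|<c_0/\dd$. Here we use that \eqref{remainder} holds for complex connections which need not solve the Yang--Mills equations. The claim follows from the Schwarz lemma.

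Consequently $|\bS^A-\bS^B|\lesssim\tau\dd+h^{-L_2}\delta$ on $\mathcal N$. Every $(y,\theta)$ with $y\in\Lambda_h$ and $|\theta-\hat y|\le h$ is within $O(\tau)$ of a point of $\mathcal N$. The vertices of the two corresponding broken rays are then within $O(\tau/h)$ of each other. As in \eqref{Rsmooth}, $\bS^A-\bS^B$ is a Lipschitz function of the vertices with constant $O(\dd)$. Since $\tau/h=h^{19}$, Proposition \ref{prop_key} follows, and with it Theorem \ref{th_main}. \qed

\section{Optimality}\label{sec_sharp}

For $l\ge2$ consider the static vector potential
\[
a^{(l)}=x'\times\nabla\operatorname{Re}(x^1+\imath x^2)^l .
\]
Its components are harmonic polynomials, homogeneous of degree $l$, and $\dv a^{(l)}=0=x'\cdot a^{(l)}$. For any unit vector $X\in\g$, the form $a^{(l)}_iX\,dx^i$ is therefore a background connection in normal gauge. It is not flat, by \eqref{normal}, and its curvature vanishes on the axis.

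\begin{proof}[Proof of Theorem \ref{th_sharp}]
For (i), take this connection as $A$, with $X\in\mathfrak z$ if $\mathfrak z\ne0$. In both cases $V(A,J)=A+V(0,J)$ and $F_{V(A,J)}=F_A+F_{V(0,J)}$, which proves the claim.

For (ii), let $A^{(l)}=c\,l^{-N-1}a^{(l)}_iX\,dx^i$. If $c=c(N)>0$ is small, then $\|A^{(l)}\|_{C^N(\D)}\le1$, while $\|A^{(l)}\|_{C^0(\D)}\gtrsim l^{-N}$. Write $\ba_l=\cF(A^{(l)})$. Let $\bw_l$ and $\bw_0$ solve \eqref{direct1} for the backgrounds $A^{(l)}$ and $0$. Then
\[
\cP(\bw_l-\bw_0)-\cB(2\ba_l+\bw_l+\bw_0,\bw_l-\bw_0)=2\cB(\ba_l,\bw_0).
\]
By Proposition \ref{prop_direct}, the coefficients on the left are bounded in $C^3$, and $\bw_0\in C^{k-3}$ vanishes for $u\le0$. In $\D$ we have $u\le2(1-r)$. So for large $l$, and for multi-indices with $|\beta|+|\beta'|\le3$,
\[
|\p^\beta\ba_l|\,|\p^{\beta'}\bw_0|\lesssim l^{1+|\beta|-N}r^{l-4}(1-r)^{k-3-|\beta'|}\lesssim l^{7-k-N}\quad\text{in }\D .
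\]
Differentiate the equation up to three times and apply \eqref{energy} in $\X\cap\{v\ge0\}$. In this region the right-hand side is supported in $\D$. We find that $\bw_l-\bw_0=O(l^{7-k-N})$ in $H^3(\D)$, and hence uniformly on $\D$. Moreover, $\ba_l$ is exponentially small in $\mho$. The assumed estimate now gives $l^{-N}\lesssim l^{-\alpha(N+k-7)}$, and we let $l\to\infty$.
\end{proof}

\section{The case of a general Lie group}\label{sec_general}

The logarithmic estimate for the centre is of the classical type studied by John \cite{John}. We include a short proof that is valid up to the boundary of $\D$.

\begin{proof}[Proof of Theorem \ref{th_general}]
Each Cartesian component $f$ of $\Phi$ solves the scalar wave equation in $\D$. Let $q(t,r)$ be a coefficient of degree $l$ in the expansion of $rf$ in real spherical harmonics. Then $\p_r^2q=\p_t^2q+l(l+1)r^{-2}q$. Set
\[
Q(r)=\int_{|t|\le1-r}\big(|\p_rq|^2+|\p_tq|^2+(l+1)^2|q|^2\big)\,dt .
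\]
Differentiation gives $Q'\le C(l+1)Q$ for $r\ge\epsilon_0/2$, since the boundary terms are non-positive. We integrate from $r_0$, average over $r_0\in(\epsilon_0/2,\epsilon_0)$, and sum over the degrees up to $l$. The higher degrees are estimated by $N$ angular derivatives. This gives
\[
\|\Phi\|_{L^2(\D)}\le Ce^{Cl}\|\Phi\|_{H^1(\mho)}+C_Nl^{-N}\|\Phi\|_{H^N(\D)},\qquad l\ge1 .
\]
Optimizing in $l$ proves \eqref{log}.

For sharpness, normalize the Maxwell field of $a^{(l)}X$, $X\in\mathfrak z$, to have norm one in $H^N(\D)$. Its components are homogeneous harmonic polynomials of degree $l-1$. Hence its $L^2(\D)$ norm is $\gtrsim l^{-N}$, while its $H^1(\mho)$ norm is exponentially small in $l$.

Suppose finally that $\Phi=0$ in $\mho$. Then $\Phi=0$ in $\D$, and $A_Z=B_Z$ by \eqref{normal}. The splitting $\g=\mathfrak z\oplus[\g,\g]$ is orthogonal and decouples the equations, so
\[
\cE_{A,J}=\cE_{A_Z,0}+\cE_{A_{ss},J}.
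\]
If $\cE_{A,J}=\cE_{B,J}$ near $t=1$, Theorem \ref{th_main} for the commutator subgroup of $G$ now gives $A_{ss}=B_{ss}$.
\end{proof}

\begin{remark}\label{rem_CLOP}
The data set $\mathcal D_A$ of \cite{CLOP} consists of the restrictions to $\mho$ of the $C^3$ connections that solve the Yang--Mills equations outside the cylinder and are equivalent to $A$ near $\p^-\D$. Let $A,B$ be in normal gauge with $\mathcal D_A=\mathcal D_B$, and take $\mathcal U\subset\{r<\epsilon_0\}$. We check the hypotheses of Theorem \ref{th_general}.

Let $J'$ be zero or a partial sum of \eqref{defJ}. Then $V(A,J')$ agrees in $\mho$ with a connection $V'$ as in the definition of $\mathcal D_B$. We put $V'$ in temporal gauge by a transformation that is the identity on $\p^-\D$, and hence in $\mho$. Then $\cY(V')=J'$, and $V'=\U\cdot B$ near $\p^-\D$ for a time-independent $\U$ with $\U(p)=\id$.

If $J'=0$, uniqueness gives $V'=\U\cdot B$ in $\D$. The normal gauge then forces $\U=\id$ and $A=B$ in $\mho$. For general $J'$ it follows that $\U\cdot B=B$ in $\mho$ near $\p^-\D$. This is an ordinary differential equation for $\U$ along curves from $p$, so again $\U=\id$ in $\mho$. By uniqueness $\U^{-1}\cdot V'=V(B,J')$, and therefore $\cE_{A,J'}=\cE_{B,J'}$. Letting $J'\to J$ gives $\cE_{A,J}=\cE_{B,J}$.
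\end{remark}

\appendix

\section{Direct problem}\label{app}

\subsection{An a priori estimate}

The next proof follows \cite{EM,KR}. The additional point is the treatment of the gradient of the deposited charge.

\begin{lemma}\label{lem_apriori}
Let $T\le1$ and let $V$ be a real connection in temporal gauge on $[-2,T]\times\R^3$. Suppose that $\cF(V)\in C^2$, that $V$ vanishes near $t=-2$, and that $f=\cY(V)$ is supported in a fixed compact set. Then $\sup|\cF(V)|$ is bounded in terms of $\|f\|_{C^1}$.
\end{lemma}

\begin{proof}
The constants below depend on $\|f\|_{C^1}$. Write $I=d_V^*F_V$, so that $I_i=f_i$ and $\p_tI_0=D_if_i$. The time derivative of the total energy is $\int\pair{f_i,E_i}dx'$. Hence $\|F(t)\|_{L^2}\lesssim1$.

Fix a point $o=(t_0,x_0')$, and let $(r,\omega)$ now be polar coordinates centred at $x_0'$. We integrate over the backward cone $t=t_0-r$, on which $r\le3$. It is generated by $\underline L=\p_t-\p_r$. Let $e_1,e_2$ be an orthonormal frame tangent to the spheres, and set
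\[
\alpha=(F(\underline L,e_1),F(\underline L,e_2)),\qquad \mathsf g^2=|\alpha|^2+|F_{tr}|^2+|F(e_1,e_2)|^2 .
\]
The energy flux through the cone has density $\mathsf g^2/2$, and therefore
\begin{equation}\label{flux}
\iint\mathsf g^2r^2\,dr\,d\omega\lesssim1 .
\end{equation}
Put $\mathsf Z=(\int_{-2}^{t_0}\|F(t)\|_{L^\infty}^2dt)^{1/2}$. For $t\le t_0$ we have $|V(t,x')|\le\int_{-2}^{t_0}|E(t',x')|dt'$. The right-hand side is $O(\mathsf Z)$ pointwise and is bounded in $L^2(\R^3)$. Hence
\begin{equation}\label{Ibound}
|I|+|D_\mu f_i|+|\p_tI_0|\lesssim1+\mathsf Z,\qquad\iint|I|\,r\,dr\,d\omega\lesssim1 .
\end{equation}

Let $\Box=-D^\beta D_\beta$. By the Bianchi identity, a Cartesian component $\Psi=F_{\mu\nu}$ satisfies
\begin{equation}\label{waveF}
\Box\Psi=D_\mu I_\nu-D_\nu I_\mu-2[F^\beta{}_\mu,F_{\beta\nu}].
\end{equation}
Up to $O(\mathsf g)$, the curvature has the form $\underline L^\flat\wedge\alpha'$ with an angular 1-form $\alpha'$. The commutator in \eqref{waveF} vanishes for such a 2-form, so it is $O(\mathsf g|F|)$.

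Let $\nabla_r=-D_{\underline L}$ and $\nabla_\omega$ be the covariant derivatives on the cone in the coordinates $(r,\omega)$, and let $\Delta_\omega=\dv_\omega\nabla_\omega$. Extend a unit vector $b\in\g$ from $o$ to the cone by $\nabla_rb=0$. We have
\[
r\Box\Psi=D_{\underline L}(D_t+D_r)(r\Psi)-r[F_{tr},\Psi]-r^{-1}\Delta_\omega\Psi .
\]
Pairing with $b$ and integrating gives
\begin{equation}\label{kirchhoff}
4\pi\pair{\Psi(o),b}=\iint\Big(r\pair{\Box\Psi+[F_{tr},\Psi],b}+r^{-1}\pair{\Psi,\Delta_\omega b}\Big)dr\,d\omega .
\end{equation}

We first estimate the derivatives of $b$. Since $[\nabla_r,\nabla_\omega]=-r\ad\alpha$,
\[
\nabla_r\nabla_\omega b=-r[\alpha,b],\qquad\nabla_r\Delta_\omega b=-[\dv_\omega(r\alpha),b]-2r[\alpha,\nabla_\omega b],
\]
with a contraction in the last term. The $\underline L$ component of $d_V^*F_V=I$ reads
\[
\dv_\omega(r\alpha)=r^2I(\underline L)-\nabla_r(r^2F_{tr}).
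\]
With $\mathsf m(r,\omega)=\int_0^r\sigma\mathsf g\,d\sigma$, integration from the vertex gives $|\nabla_\omega b|\lesssim\mathsf m$ and
\[
|\Delta_\omega b|\lesssim r^2\mathsf g+\int_0^r\sigma^2|I|\,d\sigma+\mathsf m^2
\lesssim r^2\mathsf g+r\int_0^r\big(\sigma|I|+\sigma^2\mathsf g^2\big)\,d\sigma .
\]
By \eqref{flux} and the Cauchy--Schwarz inequality, $\iint r\mathsf g|F|\,dr\,d\omega\lesssim\mathsf Z$. Together with \eqref{flux} and \eqref{Ibound}, this shows that the last term of \eqref{kirchhoff} and the two commutators contribute $O(\mathsf Z)$.

By \eqref{Ibound}, the derivatives of $I$ in \eqref{waveF} contribute $O(1+\mathsf Z)$, except possibly for $D_iI_0$. Write $D_iI_0=\bar D_iI_0+\omega_i\p_tI_0$, where $\bar D_i=D_i-\omega_iD_t$ is tangent to the cone. The second term is covered by \eqref{Ibound}. For the first, we use $x'$ as coordinates on the cone and integrate by parts:
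\[
\Big|\int\pair{\bar D_iI_0,b}\frac{dx'}r\Big|
\lesssim\int|I_0|\,\frac{1+|\nabla_\omega b|}{r^2}\,dx'
\lesssim(1+\mathsf Z)\iint(1+\mathsf m)\,dr\,d\omega\lesssim1+\mathsf Z .
\]
We have proved that
\[
\|F(t_0)\|_{L^\infty}^2\lesssim1+\int_{-2}^{t_0}\|F(t)\|_{L^\infty}^2\,dt .
\]
Gr\"onwall's inequality bounds $F$, and then $\p_tV=E$ bounds $V$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_direct}}

We use two standard facts on symmetric hyperbolic systems with vanishing initial data, see for example \cite[Chapters 2 and 6]{Rauch}. First, the semilinear system \eqref{system} with a source in $H^5$ has a unique local $H^5$ solution. This solution continues as long as it stays bounded, and its $H^5$ norm is controlled by its supremum and the norm of the source. Second, the operator $\cP+\mathcal K$ has a forward inverse on $H^5(\X)$, with norm controlled by $\|\mathcal K\|_{H^5}$.

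For a real pair $(A,J)$, apply the first fact with the source $f=\cY(A)+J$. By Lemma \ref{lem_apriori}, the solution $V$ exists in $\X$, and $\|\cF(V)\|_{H^5}$ is bounded in terms of $M$. By uniqueness $V=A$ for $t<-1$, so $W=V-A$ solves \eqref{direct}.

Now change $\ba$ and $J$ by small complex increments $\dot\ba$ and $\dot J$. By \eqref{direct1}, the increment of $\bw$ must solve
\[
\cP\dot\bw-2\cB(\cF(V),\dot\bw)=\cB(\dot\bw,\dot\bw)+2\cB(\dot\ba,\bw+\dot\bw)+(0,\dot J,0).
\]
By the second fact and the algebra property of $H^5(\X)$, Picard iteration converges uniformly when $\|\dot\ba\|_{C^5}+\|\dot J\|_{H^5}$ is small in terms of $M$. The iterates are polynomials in the increments of $A$ and $J$, so the limit is holomorphic. Uniqueness and the support property follow from \eqref{energy}.

Finally, apply $l\ge6$ derivatives to \eqref{direct1}. The terms containing $l$ derivatives of $\bw$ have bounded coefficients. By Moser's product inequality and \eqref{energy},
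\[
\|\bw\|_{H^l}\le C\big(\|J\|_{H^l}+(1+\|\ba\|_{C^l}+\|\bw\|_{C^1})\|\bw\|_{H^{l-1}}\big),
\]
the computation being justified by difference quotients. Induction on $l$ completes the proof. \qed

\end{document}
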